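\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\Tw}{\mathsf{Tw}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eqs}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ainfty}{\mathbb{A}_\infty}
\newcommand{\Astr}{\mathbb{A}_\infty^{\mathrm{str}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
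\newtheorem{convention}[theorem]{Convention}

\title{Telescopes and strict units in $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tanaka's theorem that, over any commutative ring, strictly unital and unital $A_\infty$-categories have equivalent $\infty$-categorical localizations along quasi-equivalences. We enlarge an $A_\infty$-category by the mapping telescopes of its units. Each telescope has a strict unit, and one long exact sequence shows that it is isomorphic to the object it was built from. No quotient or localization of an $A_\infty$-category is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\kk$ be a commutative ring. Our $A_\infty$-categories are small and $\kk$-linear, and we place no flatness or projectivity condition on their morphism complexes. Two kinds of unit will be compared.

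A {\em unit} for an object $X$ of $A$ is a degree-zero cycle $e \in \hom_A(X,X)$ such that $m^2(e,-)$ and $m^2(-,e)$ are chain homotopic to the identities of $\hom_A(Y,X)$ and $\hom_A(X,Y)$, for all $Y$. The $A_\infty$-categories in which every object has a unit are called {\em unital}, as are the functors $f$ between them for which $f^1$ preserves units. These form an ordinary category $\Ainfty$.

A unit is {\em strict} if the two chain maps above equal the identity, and if $m^n$ vanishes for $n \geq 3$ on all tuples containing it. The {\em strictly unital} $A_\infty$-categories are those having a strict unit at every object. A functor $f$ between them is {\em strictly unital} if $f^1$ preserves strict units and $f^n$ vanishes for $n \geq 2$ on all tuples containing one. (The last requirement may be dropped; see Remark~\ref{remark. variants}.) These form a subcategory $\Astr \subset \Ainfty$.

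In either category, $\eqs$ denotes the class of {\em quasi-equivalences}: the functors that are quasi-isomorphisms on morphism complexes and essentially surjective on $H^0$.

\subsection{Main results}

Our purpose is to reprove the following, which is Theorem~1.1 of~\cite{tanaka}.

\begin{theorem}[Tanaka]\label{theorem. main}
The functor of $\infty$-categories
\[
\Astr[\eqs^{-1}] \to \Ainfty[\eqs^{-1}]
\]
determined by the inclusion $j: \Astr \to \Ainfty$ is an equivalence.
\end{theorem}

It will be a formal consequence of a statement about ordinary categories.

\begin{theorem}\label{theorem. cospan}
There are functors $M: \Ainfty \to \Ainfty$ and $T: \Ainfty \to \Astr$, and natural inclusions of full subcategories
\begin{equation}\label{eqn. cospan}
A \hookrightarrow M(A) \hookleftarrow T(A),
\end{equation}
with the following properties.
\begin{enumerate}[(a)]
\item Both inclusions are quasi-equivalences.
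\item $M$ carries $\Astr$ into $\Astr$, and both inclusions are strictly unital when $A$ is.
\end{enumerate}
\end{theorem}

Here is the idea. Let $A^+$ be obtained from $A$ by adjoining new strict units. An old unit $e$ is then merely an idempotent in cohomology, and its image is the telescope of $X \xrightarrow{e} X \xrightarrow{e} \cdots$. This telescope is a twisted complex over $A^+$, so it has a strict unit for free. We let $T(A)$ consist of the telescopes of all units, which avoids making choices. The category $M(A)$ contains both $A$ and $T(A)$, and connects them by matrices whose entries lie in $A$.

\begin{remark}[Earlier proofs]
Tanaka replaces $A$ by a localization $A^+[\id_A^{-1}]$, whose morphism complexes are bar constructions on cones of units. His first step is to prove that $A \to A^+[\id_A^{-1}]$ is a quasi-equivalence. This uses a word-length filtration, three explicit homotopies, and an invariance property of localizations that rests on the Yoneda lemma and on the universal property of $A_\infty$-quotients. Because this map does not preserve strict units, a second step, with a different chain of quasi-equivalences, is needed to obtain an inverse on the other side.

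The simplest earlier proof we know of is due to Canonaco--Ornaghi--Stellari~\cite[Theorem~A]{cos}. As recorded in~\cite[Sections~2.3 and~2.4]{tanaka}, they found another proof of the first step and a short form of the second.

Neither step occurs here. The functors in~\eqref{eqn. cospan} are fully faithful by construction, so there are no morphism complexes to compare, and this one diagram gives the inverse on both sides. The only cohomology computation is Lemma~\ref{lemma. splitting}.
\end{remark}

\begin{remark}[Attributions]
The strategy of adjoining a new unit and inverting the old one is that of~\cite{tanaka}; for dg-algebras it appears in Braun--Chuang--Lazarev~\cite[Theorem~8.1]{bcl}. We also follow~\cite{tanaka} in using natural quasi-equivalences, and not an adjunction, to compare localizations. Splitting an idempotent by a telescope is the argument of B\"okstedt--Neeman~\cite[Proposition~3.2]{bn}, and Lemma~\ref{lemma. splitting} is their argument written for twisted complexes. Twisted complexes and images of idempotents in $A_\infty$-categories are standard; see~\cite[Section~7]{keller} and~\cite[Sections~3 and~4]{seidel}. What we believe to be new is the use of telescopes to strictify units functorially, together with the category $M(A)$.
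\end{remark}

\section{Strictifying units}

\subsection{Natural transformations and localization}

Let $\cC$ be a category and $W$ a class of its morphisms. The localization $\ell: \cC \to \cC[W^{-1}]$ is characterized as follows: for every $\infty$-category $\cE$, the functor $\ell^*: \Fun(\cC[W^{-1}],\cE) \to \Fun(\cC,\cE)$ is fully faithful, and its essential image consists of the functors inverting $W$~\cite[Section~7.1]{cisinski}. So a functor $F: \cC \to \cC'$ taking $W$ into $W'$ induces a functor $\overline F$ of localizations, determined up to equivalence by $\overline F \ell \simeq \ell' F$. In particular $\overline{GF} \simeq \overline G\, \overline F$.

\begin{prop}\label{prop. localization}
Suppose that $F, G: \cC \to \cC'$ take $W$ into $W'$, and that some natural transformation $F \to G$ has all its components in $W'$. Then $\overline F \simeq \overline G$.
\end{prop}

\begin{proof}
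The transformation $\ell' F \to \ell' G$ has invertible components, and hence is an equivalence in the functor category~\cite[Corollary~3.5.12]{cisinski}. Thus $\ell^* \overline F \simeq \ell^* \overline G$, and $\ell^*$ is fully faithful.
\end{proof}

\subsection{Conventions and standard constructions}

The material in this subsection is well known. We include the formulas because our twisted complexes have infinitely many summands.

\begin{convention}[Signs]
We use the Koszul sign rule, and $s$ is the shift lowering cohomological degree by one. Define maps $b^n$ of degree one by $b^n \circ s^{\otimes n} = s \circ m^n$. Likewise, regard the components $f^n$ of a functor as degree-zero maps between shifted modules. A {\em word} is a tensor $x_n \otimes \cdots \otimes x_1$ of $n \geq 1$ composable shifted morphisms. On words, put
\[
b = \sum b^n, \qquad
f = \sum f^n, \qquad
\widehat b = \sum \id^{\otimes \alpha} \otimes\, b^\beta \otimes \id^{\otimes \gamma}, \qquad
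\widehat f = \sum f^{n_r} \otimes \cdots \otimes f^{n_1}.
\]
The $A_\infty$-relations say $b \widehat b = 0$, the functor relations say $b \widehat f = f \widehat b$, and the composite of $f$ and $g$ is $g \widehat f$. For a strict unit $u$ we have $b^2(su \otimes x) = x$ and $b^2(x \otimes su) = (-1)^{|x|+1}x$.
\end{convention}

\begin{recollection}[Composing with cycles]
For a degree-zero cycle $a$, write $L_a = m^2(a,-)$ and $R_a = m^2(-,a)$. By the Leibniz rule, these are chain maps whose homotopy classes depend only on $[a]$. The operation $m^3$ supplies chain homotopies
\begin{equation}\label{eqn. LR}
L_a L_c \sim L_{m^2(a,c)}, \qquad R_c R_a \sim R_{m^2(a,c)}, \qquad L_a R_c \sim R_c L_a.
\end{equation}
In a unital $A_\infty$-category, the units are therefore exactly the cycles representing identities of $H^0$. So a functor between unital $A_\infty$-categories is unital as soon as it sends one unit of each object to a unit.
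\end{recollection}

\begin{recollection}[Adjoining units]\label{recollection. plus}
The $A_\infty$-category $A^+$ is obtained by adding to each complex $\hom_A(X,X)$ a direct summand $\kk \cdot 1_X$ and declaring $1_X$ to be a strict unit. A functor $f: A \to B$ extends to a strictly unital functor $f^+: A^+ \to B^+$, compatibly with composition. Every word in $A^+$ is a sum of words that either lie in $A$ or contain some $s1_X$. Checking these two cases gives:
\begin{enumerate}[(i)]
\item If a word in $A^+$ has a letter in $A$, then $b$ sends it into $A$, and $f^+$ sends it into $B$.
\item If a word in $A^+$ contains a strict unit of $A$, then $b^n$ kills it for $n \geq 3$. If $f$ is strictly unital, then $(f^+)^n$ kills it for $n \geq 2$.
\end{enumerate}
\end{recollection}

\begin{recollection}[Twisted complexes]\label{recollection. tw}
For maps of graded modules $x: V \to V' \otimes N$ and $y: V' \to V'' \otimes N'$, define the associative product
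\[
y * x = (y \otimes \id_N) \circ x : V \to V'' \otimes N' \otimes N.
\]
Let $B$ be an $A_\infty$-category. We need only the following twisted complexes. An object of $\Tw B$ is a triple $P = (V,X,\delta)$, where $V$ is a graded $\kk$-module, $X$ is an object of $B$, and $\delta: V \to V \otimes s\hom_B(X,X)$ is a degree-zero map with $\delta * \delta = 0$ and $(\id \otimes\, b^1)\delta = 0$. Morphisms are given by
\[
s\hom_{\Tw B}(P,P') = \hom_\kk\bigl(V,\ V' \otimes s\hom_B(X,X')\bigr).
\]
For a word $\bx = x_n \otimes \cdots \otimes x_1$ with $x_i$ going from $P_{i-1}$ to $P_i$, set
\[
\langle \bx \rangle = (\id + \delta_n) * x_n * (\id + \delta_{n-1}) * \cdots * x_1 * (\id + \delta_0).
\]
The operations of $\Tw B$, and the functor $\Tw f$ induced by a functor $f$, are
\begin{equation}\label{eqn. tw}
b_{\Tw}(\bx) = (\id \otimes\, b)\langle \bx \rangle,
\qquad
(\Tw f)(P) = (V, fX, (\id \otimes f^1)\delta),
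\qquad
(\Tw f)(\bx) = (\id \otimes f)\langle \bx \rangle.
\end{equation}

All of these sums are finite. To check the axioms, note that $\id + \delta = \sum_{r \geq 0} \delta^{*r}$, so $\langle \bx \rangle$ is the sum over all ways to insert $\delta$'s into $\bx$. Now $\widehat b$ and $\widehat f$ act on blocks of consecutive letters. The blocks containing some $x_i$ add up to $b_{\Tw}$ and $\Tw f$, respectively. The blocks containing only $\delta$'s contribute $(\id \otimes\, b^1)\delta = 0$ and $(\id \otimes f^1)\delta$. Hence
\[
(\id \otimes\, \widehat b)\langle \bx \rangle = \langle\, \widehat{b_{\Tw}}\, \bx \,\rangle,
\qquad
(\id \otimes \widehat f)\langle \bx \rangle = \langle\, \widehat{\Tw f}\, \bx \,\rangle.
\]
Applying $\id \otimes\, b$, $\id \otimes f$ or $\id \otimes\, g$ to these identities gives the $A_\infty$-relations, the functor relations, and the equality $\Tw (g \circ f) = \Tw g \circ \Tw f$.

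We identify $B$ with the full subcategory on the objects $(\kk,X,0)$, where $\Tw f$ restricts to $f$. If $X$ has a strict unit $u$, then $P$ has a strict unit $1_P$, whose shift is $v \mapsto (-1)^{|v|} v \otimes su$. Indeed, only $b^2$ survives in~\eqref{eqn. tw} when $s1_P$ is an input. This gives the unit laws, and $b^1_{\Tw}(s1_P) = \delta - \delta = 0$. In the same way, $\Tw f$ is strictly unital whenever $f$ is.
\end{recollection}

\subsection{Telescopes}

\begin{defn}
Let $U$ be the free graded $\kk$-module on elements $v_0, v_1, \ldots$ of degree $0$ and $t_0, t_1, \ldots$ of degree $-1$. The {\em telescope} of a degree-zero cycle $e \in \hom_A(X,X)$ is the object $\Tel(X,e) = (U,X,\delta)$ of $\Tw A^+$ given by
\[
\delta(v_n) = 0, \qquad \delta(t_n) = v_n \otimes s1_X - v_{n+1} \otimes se.
\]
\end{defn}

The two conditions on $\delta$ hold because $\delta(v_n)=0$ and because $1_X$ and $e$ are cycles. For any functor $f: A \to B$, we have an equality of objects
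\begin{equation}\label{eqn. tel natural}
(\Tw f^+)(\Tel(X,e)) = \Tel(fX, f^1 e).
\end{equation}

\begin{lemma}\label{lemma. splitting}
Suppose $[e][e] = [e]$, and let $P = \Tel(X,e)$. In the category $H^0 \Tw A^+$ there are morphisms $\iota: X \to P$ and $\pi: P \to X$ with $\pi \iota = [e]$ and $\iota \pi = [1_P]$.
\end{lemma}

\begin{proof}
In this proof, $\hom$ and $b$ refer to $\Tw A^+$. Fix an object $Z$. Because $U$ is free, an element $x \in s\hom(P,Z)$ amounts to two arbitrary sequences $x(v_n)$ and $x(t_n)$ in $s\hom(X,Z)$. By~\eqref{eqn. tw}, its differential is
\begin{align*}
(b^1x)(v_n) &= b^1(x(v_n)), \\
(b^1x)(t_n) &= b^1(x(t_n)) + b^2(x(v_n) \otimes s1_X) - b^2(x(v_{n+1}) \otimes se).
\end{align*}
The elements vanishing on every $v_n$ thus form a subcomplex, and both it and the quotient are shifts of $\prod_n \hom(X,Z)$. Since cohomology commutes with products, we get a long exact sequence
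\[
\cdots \to H^d\hom(P,Z) \to \prod_{n \geq 0} H^d\hom(X,Z) \xrightarrow{\ \partial\ } \prod_{n \geq 0} H^d\hom(X,Z) \to H^{d+1}\hom(P,Z) \to \cdots
\]
in which $\partial (y_n)_n = (-1)^d (y_n - y_{n+1}[e])_n$.

Write $H^d\hom(X,Z) = E \oplus E'$, where the idempotent $y \mapsto y[e]$ is the identity on $E$ and zero on $E'$. On $\prod E'$ the map $\partial$ is $\pm\id$. On $\prod E$ it is $\pm(y_n - y_{n+1})_n$, which is surjective with kernel the constant sequences. So $\partial$ is surjective in every degree, and evaluation at $v_0$ is a bijection
\begin{equation}\label{eqn. corepresent}
H^0\hom(P,Z) \xrightarrow{\ \cong\ } \{\, y \in H^0\hom(X,Z) \ :\ y[e] = y \,\}.
\end{equation}

Since $\delta(v_0) = 0$, the element $v_0 \otimes s1_X \in s\hom(X,P)$ is a cycle, and
\[
b^2\bigl(x \otimes (v_0 \otimes s1_X)\bigr) = b^2(x(v_0) \otimes s1_X).
\]
Letting $\iota$ be its class, we see that~\eqref{eqn. corepresent} is composition with $\iota$. Taking $Z = X$ and $y = [e]$ produces $\pi$ with $\pi\iota = [e]$. Now take $Z = P$. The image of $[1_P]$ is $\iota$, so $\iota[e] = \iota$. Then $(\iota\pi)\iota = \iota[e] = [1_P]\iota$, and injectivity gives $\iota\pi = [1_P]$.
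\end{proof}

\subsection{The categories $M(A)$ and $T(A)$}

Say that a morphism of $\Tw A^+$ {\em has entries in $A$} if its shift takes values in the submodule $V' \otimes s\hom_A(X,X')$. By Recollection~\ref{recollection. plus}(i), if one input of an operation of $\Tw A^+$ has entries in $A$, then so does the output. For $f: A \to B$, the components of $\Tw f^+$ likewise send such tuples to morphisms with entries in $B$.

\begin{construction}\label{construction. M}
Let $A$ be unital. The objects of $M(A)$ are the objects of $A$, together with one object $\Tel(X,e)$ for each object $X$ and each unit $e$ of $X$. Its morphisms are
\[
\hom_{M(A)}(P,Q) =
\begin{cases}
\hom_{\Tw A^+}(P,Q) & \text{if $P$ and $Q$ are both telescopes,} \\
\{x \in \hom_{\Tw A^+}(P,Q) \text{ with entries in } A\} & \text{otherwise.}
\end{cases}
\]
If a composable tuple begins or ends at an object of $A$, then its first or last member has entries in $A$. Hence these modules are closed under the operations of $\Tw A^+$, and $M(A)$ is a small $A_\infty$-category. It contains $A$ as a full subcategory. Let $T(A)$ be the full subcategory of telescopes.

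For the same reason, and by~\eqref{eqn. tel natural}, a unital functor $f: A \to B$ gives a functor $M(f): M(A) \to M(B)$ by restricting $\Tw f^+$. It agrees with $f$ on $A$, and restricts to a functor $T(f): T(A) \to T(B)$. These assignments preserve identities and composition. Since $A^+$ and $f^+$ are strictly unital, so are $T(A)$ and $T(f)$. Moreover, $1_P$ is a strict unit in all of $M(A)$ for each telescope $P$.
\end{construction}

\begin{lemma}\label{lemma. iso}
Let $e$ be a unit of $X$ and let $P = \Tel(X,e)$. There are degree-zero cycles $i: X \to P$ and $p: P \to X$ in $M(A)$ such that $[p][i] = [e]$ and $[i][p] = [1_P]$ in $H^0M(A)$.
\end{lemma}

\begin{proof}
Choose cycles $\tilde\iota$ and $\tilde\pi$ representing the classes of Lemma~\ref{lemma. splitting}. Put $i = m^2(\tilde\iota,e)$ and $p = m^2(e,\tilde\pi)$. These have entries in $A$ because $e$ does, so they belong to $M(A)$. In $H^0\Tw A^+$ we have
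\[
[p][i] = [e]\pi\iota[e] = [e], \qquad [i][p] = \iota[e][e]\pi = (\iota\pi)^3 = [1_P].
\]
The first equation holds in $H^0M(A)$ because the complex $\hom_A(X,X)$ is a direct summand of $\hom_{A^+}(X,X)$. The second does because $\hom_{M(A)}(P,P) = \hom_{\Tw A^+}(P,P)$.
\end{proof}

\begin{lemma}\label{lemma. units}
Every unit of $A$ is a unit of $M(A)$.
\end{lemma}

\begin{proof}
Let $e$ be a unit of $X$ in $A$. We need only consider morphisms between $X$ and a telescope $Q = \Tel(Y,e')$. Take $i: Y \to Q$ and $p: Q \to Y$ from Lemma~\ref{lemma. iso}. By~\eqref{eqn. LR} we have $R_pR_i \sim \id$ on $\hom_{M(A)}(Q,X)$, and therefore
\[
L_e \sim L_e R_p R_i \sim R_p L_e R_i \sim R_p R_i \sim \id.
\]
The third homotopy exists because there $L_e$ acts on $\hom_A(Y,X)$. Symmetrically, on $\hom_{M(A)}(X,Q)$ we have $R_e \sim R_e L_i L_p \sim L_i R_e L_p \sim L_i L_p \sim \id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem. cospan}]
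By Lemma~\ref{lemma. units} and Construction~\ref{construction. M}, every object of $M(A)$ has a unit, and both inclusions in~\eqref{eqn. cospan} are unital. The functor $M(f)$ is unital because its restrictions $f$ and $T(f)$ are. So $M$ and $T$ are functors of the stated kind, and the inclusions are natural by construction.

(a) Both inclusions are full. By Lemma~\ref{lemma. iso}, the objects $X$ and $\Tel(X,e)$ are isomorphic in $H^0M(A)$. Every $X$ has a unit, so both inclusions are essentially surjective.

(b) Let $u$ be a strict unit of an object $X$ of $A$. By Recollection~\ref{recollection. plus}(ii), when $u$ is an input of an operation~\eqref{eqn. tw}, all terms involving $b^n$ with $n \geq 3$ vanish. So the higher operations of $M(A)$ vanish on $u$, and $m^2(u,-)$ and $m^2(-,u)$ simply multiply each entry of a morphism by $u$. All morphisms of $M(A)$ into or out of $X$ have entries in $A$, so these two maps are the identity. Thus $u$ is strict in $M(A)$. It follows that if $A$ is strictly unital, then so are $M(A)$ and both inclusions.

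Finally, let $f$ be strictly unital. Then $M(f)^1(u) = f^1(u)$ is a strict unit. For $n \geq 2$, the map $M(f)^n$ vanishes on tuples containing $u$, again by Recollection~\ref{recollection. plus}(ii). The corresponding statements for the units $1_P$ hold because $\Tw f^+$ is strictly unital.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem. main}}

\begin{proof}
By Theorem~\ref{theorem. cospan}(a) and the two-out-of-three property, $M$ and $T$ preserve quasi-equivalences. By part (b), $M$ restricts to an endofunctor $M^{\mathrm{str}}$ of $\Astr$, and~\eqref{eqn. cospan} provides natural quasi-equivalences
\[
\id \to M \leftarrow jT \quad \text{in } \Ainfty,
\qquad\qquad
\id \to M^{\mathrm{str}} \leftarrow Tj \quad \text{in } \Astr.
\]
Proposition~\ref{prop. localization} now shows that $\overline{j}\,\overline{T}$ and $\overline{T}\,\overline{j}$ are equivalent to the identity functors.
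\end{proof}

\begin{remark}[Other conventions for units]\label{remark. variants}
Suppose one asks of a strictly unital functor only that $f^1$ preserve strict units, as in the wording of~\cite{tanaka}. The proof is then the same, with the sentence about $M(f)^n$ for $n \geq 2$ omitted.

One may also enlarge $\Ainfty$ to the category of cohomologically unital $A_\infty$-categories and functors, where a unit is only required to represent an identity of the graded category $H^*A$. Read $\sim$ as ``equal on cohomology'' in Lemma~\ref{lemma. units}; nothing else changes. This recovers the equivalence between the strictly unital and cohomologically unital localizations in~\cite[Theorem~A]{cos}.
\end{remark}

\end{document}
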